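\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage[hmarginratio={1:1}]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\id}{\mathrm{id}}
\newcommand{\OM}{\mathrm{OM}}
\newcommand{\GNS}{\mathrm{GNS}}
\newcommand{\KMS}{\mathrm{KMS}}
\newcommand{\BKM}{\mathrm{BKM}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}

\theoremstyle{plain}
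\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\title[Sharp Comparison of Spectral Gaps]{Sharp Comparison of the Spectral Gaps of Quantum Markov Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantum Markov semigroup with a faithful normal invariant state has a spectral gap $\lambda_f$ for each operator monotone function $f$. Wirth proved that the GNS gap is the smallest of them and left open how the others are related. We characterize, for every pair $f,g$, the best constant in the inequality $\lambda_g-\lambda_{\GNS}\geq c(\lambda_f-\lambda_{\GNS})$ on arbitrary von Neumann algebras. In particular, $\lambda_g\geq\lambda_f$ holds for all semigroups if and only if $g$ is an operator mean of $f$ and its transpose. Every gap satisfies $\lambda_{\GNS}\leq\lambda_f\leq 2\lambda_{\KMS}-\lambda_{\GNS}$, and for the BKM gap these inequalities describe exactly which values can occur. Conversely, a KMS gap always implies an $f$-gap if and only if $f$ satisfies a uniform Szeg\H{o} condition, which fails for the BKM inner product.
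\end{abstract}

\maketitle

\section{Introduction}

Quantum Markov semigroups describe memoryless open quantum systems, and the spectral gap is the most basic measure of the speed at which they approach equilibrium. It depends on the choice of an inner product. A faithful normal invariant state induces one inner product for every operator monotone function $f$, and hence a family of gaps $\lambda_f$. The functions $1$, $\sqrt s$ and $(s-1)/\log s$ give the GNS, KMS and BKM gap. Different problems single out different members of this family. Estimates for quantum Gibbs samplers usually concern the KMS gap, for example, whereas the decay of the relative entropy is tied to the BKM gap (see \cite{GG26} and the references there). One therefore wants to know which estimates can be transferred from one inner product to another.

Fagnola, Poletti, Sasso and Umanità \cite{FPSU25} conjectured that $\lambda_{\KMS}\geq\lambda_{\GNS}$ for Gaussian semigroups. Wirth \cite[Corollary 3.7]{Wir26} proved that
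\begin{equation}\label{eq:Wirth}
    \lambda_f\geq\lambda_{\GNS}
\end{equation}
for all $f$ and on all von Neumann algebras. He also compared the gaps of the power functions with each other, and pointed out the problem of relating the gaps of two general functions \cite[Remark 3.10]{Wir26}. Since then, Gao and Guo \cite{GG26} have shown in finite dimensions that the BKM gap, minimized over invariant states, drops to the GNS gap when an ancillary qubit is added, and have given examples that separate several gaps. Li \cite{Li26} computed the gaps of Gaussian semigroups for all power functions by second quantization. For single channels it has been known for longer that contraction coefficients depend on $f$ \cite{HR16} and that, after maximization over the reference state, some of them can be compared through the trace norm \cite{TKRWV10}.

In this article we treat the comparison problem for arbitrary pairs of functions. Let $c(f,g)$ be the largest $c\in[0,1]$ such that
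\begin{equation}\label{eq:main}
    \lambda_g-\lambda_{\GNS}\geq c\,(\lambda_f-\lambda_{\GNS})
\end{equation}
for every quantum Markov semigroup with a faithful normal invariant state. Wirth's theorem is the case $c=0$, and \eqref{eq:main} implies $\lambda_g\geq c\lambda_f$. We give a necessary and sufficient condition for \eqref{eq:main} in terms of the Löwner kernels of $f$ and $g$ (Theorem~\ref{thm:criterion}), and we obtain three explicit results.

First, $\lambda_g\geq\lambda_f$ holds for all semigroups if and only if $g$ is an operator mean of $f$ and its transpose $\tilde f(s)=sf(1/s)$ (Theorem~\ref{thm:order}). In particular, neither of the KMS and BKM gaps dominates the other.

Second, the KMS gap is nevertheless the largest gap up to a factor $2$. More precisely, \eqref{eq:Wirth} improves to
\begin{equation}\label{eq:two_sided}
    \frac{S(f)}{2}\,(\lambda_{\KMS}-\lambda_{\GNS})\leq\lambda_f-\lambda_{\GNS}\leq 2\,(\lambda_{\KMS}-\lambda_{\GNS}),
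\end{equation}
where $S(f)\in[0,1]$ is computed from the boundary values of the analytic continuation of $f$:
\begin{equation}\label{eq:Szego}
    S(f)=\inf_{u>0}\exp\left(\frac2\pi\int_0^\infty\log\left(\frac{\Im f(-y^2+i0)}{\abs{f(-y^2+i0)}}\right)\frac{u\,dy}{u^2+y^2}\right).
\end{equation}
The upper bound cannot be improved in general: the triples $(\lambda_{\GNS},\lambda_{\BKM},\lambda_{\KMS})$ fill the entire cone $0\leq\lambda_{\GNS}\leq\lambda_{\BKM}\leq2\lambda_{\KMS}-\lambda_{\GNS}$ (Theorem~\ref{thm:upper}).

Third, the lower bound in \eqref{eq:two_sided} is optimal up to a factor $2$ for every single $f$ (Theorem~\ref{thm:Szego}). The existence of an $f$-gap is therefore equivalent to the existence of a KMS gap precisely when $S(f)>0$. This yields an ergodic semigroup with a KMS gap but no BKM gap (Corollary~\ref{cor:equivalence}, Example~\ref{ex:Szego}).

The upper bound in \eqref{eq:two_sided} and the sufficiency part of Theorem~\ref{thm:order} come from the transformer inequality of Kubo and Ando \cite{KA80}, in the spirit of \cite{Wir26}. The other results rest on an equivalence with a problem about matrices. One direction of this equivalence uses the quasi-free maps on the CAR algebra \cite{AW64,Eva79}. We solve the matrix problem with a cone separation argument of the kind used in Pick interpolation and multivariable Löwner theory \cite{AM02,AMY12}, together with Donoghue's theorem \cite{Don67} and Hardy space theory.

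Section~\ref{sec:prelim} fixes notation and states the known results that we use. Section~\ref{sec:reduction} passes from semigroups to matrices and back. General pairs of gaps are compared in Section~\ref{sec:comparison}, and Section~\ref{sec:KMS} is devoted to \eqref{eq:two_sided} and its optimality.

\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the second argument, and $\Re X=(X+X^\ast)/2$ for an operator $X$. A kernel $K\colon(0,\infty)^2\to\IC$ is \emph{positive}, written $K\succeq0$, if all matrices $(K(s_j,s_l))_{j,l}$ are positive semidefinite. Products of kernels are pointwise, and $\circ$ denotes the entrywise product of matrices. Both preserve positivity by Schur's product theorem.

\subsection{Operator monotone functions}

Let $\OM_1$ be the set of operator monotone functions $f\colon(0,\infty)\to(0,\infty)$ with $f(1)=1$. By Löwner's theorem (see \cite{Sim19}), these are the functions
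\begin{equation}\label{eq:Lowner}
    f(s)=\int_{[0,\infty]}\frac{(1+r)s}{s+r}\,dm(r)
\end{equation}
with a probability measure $m$, where the integrand is $s$ for $r=\infty$. Hence $f(s)\leq1+s$, and $\OM_1$ is compact in the topology of pointwise convergence. If $f\in\OM_1$, then $\tilde f(s)=sf(1/s)$ and $f^\perp(s)=s/f(s)$ also belong to $\OM_1$ \cite{KA80}.

The two \emph{Löwner kernels} of $f$ are
\begin{equation*}
    L_f^0(s,s')=\frac{sf(s')-s'f(s)}{s-s'},\qquad L_f^1(s,s')=\frac{f(s)-f(s')}{s-s'},
\end{equation*}
extended continuously to the diagonal. They satisfy
\begin{equation}\label{eq:linear_system}
    L^0_f(s,s')+sL^1_f(s,s')=f(s),\qquad L^0_f(s,s')+s'L^1_f(s,s')=f(s'),
\end{equation}
and for $s\neq s'$ they are determined by these equations. Both kernels are positive, because \eqref{eq:Lowner} gives
\begin{equation}\label{eq:kernel_integrals}
\begin{split}
    L_f^0(s,s')&=\int_{[0,\infty)}\frac{(1+r)ss'}{(s+r)(s'+r)}\,dm(r),\\
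    L_f^1(s,s')&=m(\{\infty\})+\int_{[0,\infty)}\frac{(1+r)r}{(s+r)(s'+r)}\,dm(r).
\end{split}
\end{equation}

We need two classical interpolation theorems.

\begin{theorem}[{Donoghue \cite[Theorem 1]{Don67}, see also \cite[Section 3]{Ame14}}]\label{thm:Donoghue}
Let $X$ be a positive definite matrix and $h$ a strictly positive function on its spectrum. Suppose that $T^\ast h(X)T\leq h(X)$ for every matrix $T$ with $T^\ast T\leq1$ and $T^\ast XT\leq X$. Then $h$ extends to an operator monotone function from $(0,\infty)$ to itself.
\end{theorem}

\begin{theorem}[Nevanlinna--Pick, see \cite{AM02}]\label{thm:Pick}
Let $a,b\colon(0,\infty)\to\IC$ be functions such that the kernel $(1-a(u)\overline{a(v)}-b(u)\overline{b(v)})/(u+v)$ is positive. Then $a$ and $b$ extend to holomorphic functions on the right half-plane with $\abs a^2+\abs b^2\leq1$.
\end{theorem}

\subsection{Spectral gaps}

Let $M$ be a von Neumann algebra with a faithful normal state $\phi$, represented on its GNS space with cyclic vector $\Omega$ and modular operator $\Delta$. For $f\in\OM_1$ let
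\begin{equation*}
    \ip\xi\eta_f=\ip{f(\Delta)^{1/2}\xi}{f(\Delta)^{1/2}\eta},\quad\xi,\eta\in\dom(\Delta^{1/2}),
\end{equation*}
and put $\norm x_f=\norm{x\Omega}_f$ for $x\in M$.

A \emph{quantum Markov semigroup} is a point-weak$^\ast$ continuous semigroup $(\Phi_t)_{t\geq0}$ of normal unital completely positive maps on $M$ with $\Phi_0=\id$. We always assume that a faithful normal state $\phi$ with $\phi\circ\Phi_t=\phi$ is given, and we exclude the semigroup with $\Phi_t=\id$ for all $t$. Let $E$ be the $\phi$-preserving conditional expectation onto the fixed-point algebra. It satisfies $E\Phi_t=\Phi_tE=E$. As in \cite[Remark 3.9]{Wir26}, the \emph{$f$-spectral gap} is
\begin{equation*}
    \lambda_f=\sup\{\lambda\geq0\mid\norm{\Phi_t(x)}_f\leq e^{-\lambda t}\norm x_f\text{ for all }x\in\ker E,\ t\geq0\}.
\end{equation*}
We use the subscripts $\GNS$, $\KMS$ and $\BKM$ for the functions $1$, $\sqrt s$ and $(s-1)/\log s$.

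The semigroup is \emph{ergodic} if $E=\phi(\cdot)1$. One can also define the gaps with $\ker\phi$ in place of $\ker E$. This changes nothing for ergodic semigroups and makes all gaps zero for the others, so our inequalities hold under both conventions.

By \cite[Proposition 3.5]{Wir26}, $(\Phi_t)$ extends to a strongly continuous contraction semigroup on the completion of $\ker E$ with respect to $\norm\cdot_f$. If $G_f$ is its generator, then \cite[Lemma 3.6]{Wir26} gives
\begin{equation}\label{eq:gap_generator}
    \lambda_f=\inf\{-\Re\ip\xi{G_f\xi}_f\mid\xi\in\dom(G_f),\ \norm\xi_f=1\}<\infty.
\end{equation}
Since $\norm{x^\ast}_f=\norm x_{\tilde f}$, we have $\lambda_f=\lambda_{\tilde f}$ \cite[Remark 3.10]{Wir26}. In particular, $\lambda_\id=\lambda_{\GNS}$.

\subsection{Decay rates of matrices}

A \emph{pair} $(A,D)$ consists of two operators on a nonzero finite-dimensional Hilbert space, where $D$ is positive definite. For $f\colon(0,\infty)\to(0,\infty)$ let
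\begin{equation}\label{eq:omega}
    \omega_f=\omega_f(A,D)=\inf_{\xi\neq0}\frac{\Re\ip\xi{f(D)A\xi}}{\ip\xi{f(D)\xi}}.
\end{equation}
This is the largest $\omega\in\IR$ with $\Re(f(D)A)\geq\omega f(D)$, or equivalently with $e^{-tA^\ast}f(D)e^{-tA}\leq e^{-2\omega t}f(D)$ for all $t\geq0$. We abbreviate
\begin{equation*}
    \hat\omega_f=\min\{\omega_f,\omega_{\tilde f}\},\qquad\omega_\ast=\min\{\omega_1,\omega_\id\}.
\end{equation*}
If $A$ is replaced by $A+\mu$ with $\mu\in\IR$, then all these numbers are shifted by $\mu$.

\begin{lemma}\label{lem:means}
For every pair, all $f,g,h\in\OM_1$ and $\theta\in[0,1]$,
\begin{equation*}
    \omega_{f\cdot h(g/f)}\geq\min\{\omega_f,\omega_g\},\qquad\omega_{f^{1-\theta}g^\theta}\geq(1-\theta)\omega_f+\theta\omega_g.
\end{equation*}
In particular, $\omega_h\geq\omega_\ast$.
\end{lemma}
\begin{proof}
The operator mean $X\sigma Y=X^{1/2}h(X^{-1/2}YX^{-1/2})X^{1/2}$ is monotone in both variables, positively homogeneous, and commutes with congruences by invertible operators \cite{KA80}. Thus
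\begin{equation*}
    e^{-tA^\ast}\bigl(f(D)\,\sigma\,g(D)\bigr)e^{-tA}\leq\bigl(e^{-2\omega_ft}f(D)\bigr)\,\sigma\,\bigl(e^{-2\omega_gt}g(D)\bigr).
\end{equation*}
This gives the first inequality, and the second one if we take $h(s)=s^\theta$. The last assertion is the case $f=1$, $g=\id$.
\end{proof}

\section{Reduction to matrices}\label{sec:reduction}

In this section we show that the gaps $\lambda_f$ of semigroups and the rates $\hat\omega_f$ of pairs take the same values, up to approximation and a common additive constant.

\begin{proposition}\label{prop:compression}
For every quantum Markov semigroup, every finite set $F\subset\OM_1$ and every $\epsilon>0$ there is a pair with $\abs{\omega_f-\lambda_f}<\epsilon$ for all $f\in F$.
\end{proposition}
\begin{proof}
Since $E$ commutes with the modular group \cite{Tak72}, the space $H=\overline{(\ker E)\Omega}$ reduces $\Delta$. Equip $\cD=H\cap\dom(\Delta^{1/2})$ with the graph norm of $\Delta^{1/2}$. As $M\Omega$ is a core for $\Delta^{1/2}$, the subspace $(\ker E)\Omega$ is dense in $\cD$. The squared graph norm of $x\Omega$ is $\phi(x^\ast x)+\phi(xx^\ast)$, so by the Kadison--Schwarz inequality $\Phi_t$ induces a contraction $T_t$ on $\cD$. All the inner products $\ip\cdot\cdot_f$ are continuous on $\cD$. For $t>0$ put $A_t=(1-T_t)/t$ and
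\begin{equation*}
    \mu_f(t)=\inf_{\xi\in\cD\setminus\{0\}}\frac{\Re\ip\xi{A_t\xi}_f}{\norm\xi_f^2}.
\end{equation*}
By density, this infimum can equally be taken over $\ker E$ or over its completion with respect to $\norm\cdot_f$. The definition of $\lambda_f$ gives $\mu_f(t)\geq(1-e^{-\lambda_ft})/t$, and \eqref{eq:gap_generator} gives $\limsup_{t\to0}\mu_f(t)\leq\lambda_f$. We can therefore fix $t$ such that $\abs{\mu_f(t)-\lambda_f}<\epsilon$ for all $f\in F$.

Let $p_n=1_{[1/n,n]}(\Delta)$, and let $A$ and $D$ be the restrictions of $p_nA_t$ and $\Delta$ to $p_nH$. Both are bounded and $D$ is invertible, so \eqref{eq:omega} makes sense. We have $\ip\xi{f(D)A\xi}=\ip\xi{A_t\xi}_f$ for $\xi\in p_nH$, and $\bigcup_np_nH$ is dense in $\cD$. Hence $\omega_f(A,D)\to\mu_f(t)$ as $n\to\infty$, and for large $n$
\begin{equation}\label{eq:approx}
    \abs{\omega_f(A,D)-\lambda_f}<\epsilon,\quad f\in F.
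\end{equation}
The number $\omega_f(A,D)$ is norm continuous in $D$. So we may replace $D$ by a positive invertible operator with finite spectrum and keep \eqref{eq:approx}.

Finally, choose for each $f\in F$ a vector at which the quotient in \eqref{eq:omega} is less than $\lambda_f+\epsilon$. These vectors lie in a finite-dimensional $D$-invariant subspace. Compressing $A$ and $D$ to this subspace does not change the quotients of its elements, so the compression is a pair that satisfies \eqref{eq:approx}.
\end{proof}

For the opposite direction we use fermionic second quantization. The construction is classical \cite{AW64,Eva79}. We recall it because we need its precise form.

\begin{proposition}\label{prop:fermions}
Let $(A,D)$ be a pair on $\IC^n$ with $\omega_\ast\geq0$ and $\omega_{\KMS}>0$. There is an ergodic quantum Markov semigroup on $M_{2^n}(\IC)$ such that $\lambda_f\leq\hat\omega_f$ for all $f\in\OM_1$, with equality in each of the following cases:
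\begin{enumerate}[(a)]
    \item $f(s)=s^\alpha$ for some $\alpha\in[0,1]$,
    \item $\hat\omega_f\leq2\omega_\ast$,
    \item $n=2$ and $\hat\omega_f\leq\min\{\omega_1+\omega_\id,\Re\tr A\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cH_+=\IC^n$, let $\cH_-$ be the conjugate vector space with the inner product $\ip{\bar\xi}{\bar\eta}=\ip\eta{D\xi}$, and let $\cH=\cH_+\oplus\cH_-$. Write $\ell(\cdot)$ for the creation operators on the antisymmetric Fock space $\Lambda\cH$, $\Omega$ for the vacuum and $\Gamma$ for second quantization. The operators $a(\xi)=\ell(\xi)+\ell(\bar\xi)^\ast$ depend linearly on $\xi\in\IC^n$ and satisfy
\begin{equation*}
    \{a(\xi),a(\eta)\}=0,\qquad\{a(\xi)^\ast,a(\eta)\}=\ip\xi{(1+D)\eta}.
\end{equation*}
So they generate a $\ast$-algebra $M\cong M_{2^n}(\IC)$.

If each of $b_1,\dots,b_k$ is of the form $a(\xi)$ or $a(\xi)^\ast$, the Wick product $W(b_1,\dots,b_k)$ is obtained by expanding $b_1\cdots b_k$ and moving all creation operators to the left, with the sign of the permutation. By Wick's theorem these products span $M$, and
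\begin{equation*}
    W(b_1,\dots,b_k)\Omega=b_1\Omega\wedge\dots\wedge b_k\Omega,\qquad W(b_1,\dots,b_k)^\ast=W(b_k^\ast,\dots,b_1^\ast).
\end{equation*}
Thus $\Omega$ is cyclic. It is also separating, since $\dim M=4^n=\dim\Lambda\cH$. Let $\phi$ be its vector state. The map $x\Omega\mapsto x^\ast\Omega$ exchanges $\xi$ and $\bar\xi$ in every factor of a wedge product and reverses the order of the factors. It follows that $\Delta=\Gamma(D\oplus\overline{D^{-1}})$.

Since $\omega_\ast\geq0$, the operators $R_t=e^{-tA}\oplus\overline{e^{-tA}}$ are contractions on $\cH$. Define an isometry $V_t\colon\cH\to\cH\oplus\cH$ by $V_t\zeta=(R_t^\ast\zeta,(1-R_tR_t^\ast)^{1/2}\zeta)$, identify $\Lambda(\cH\oplus\cH)$ with $\Lambda\cH\otimes\Lambda\cH$, and let
\begin{equation*}
    \Phi_t(x)=\Gamma(V_t)^\ast(x\otimes1)\Gamma(V_t).
\end{equation*}
This map is unital and completely positive. From $(\ell(\zeta)^\ast\otimes1)\Gamma(V_t)=\Gamma(V_t)\ell(R_t\zeta)^\ast$ we see that it acts on a Wick product by replacing each vector $\xi$ with $e^{-tA}\xi$. Therefore $\Phi_t(M)\subset M$ and $\Phi_t(x)\Omega=\Gamma(R_t)x\Omega$ for $x\in M$. In particular, $(\Phi_t)$ is a quantum Markov semigroup with invariant state $\phi$.

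The space $(\ker\phi)\Omega$ is the orthogonal sum of the nonzero spaces $\Lambda^j\cH_+\otimes\Lambda^k\cH_-$ with $(j,k)\neq(0,0)$, each of which reduces $\Delta$ and $\Gamma(R_t)$. Let $\omega_f^{j,k}$ be the rate \eqref{eq:omega} of the pair formed on this space by the negative generator of $\Gamma(R_t)$ and by $\Delta$. The optimal decay rate on $\ker\phi$ with respect to $\norm\cdot_f$ is $\min_{j,k}\omega_f^{j,k}$. By construction, $\omega_f^{1,0}=\omega_f$ and $\omega_f^{0,1}=\omega_{\tilde f}$. If $f$ is a power function, then $f(\Delta)$ factorizes over tensor products, so that
\begin{equation}\label{eq:sectors}
    \omega_f^{j,k}\geq j\omega_f+k\omega_{\tilde f}.
\end{equation}
For $f=\sqrt\cdot$ this shows that the semigroup decays on $\ker\phi$. Hence it is ergodic, and $\lambda_f=\min_{j,k}\omega_f^{j,k}\leq\hat\omega_f$ for all $f\in\OM_1$.

It remains to show that $\omega_f^{j,k}\geq\hat\omega_f$ for $j+k\geq2$ in the three cases. In case (a) this follows from \eqref{eq:sectors}. For general $f$, Lemma~\ref{lem:means} and \eqref{eq:sectors} for the functions $1$ and $\id$ give
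\begin{equation*}
    \omega_f^{j,k}\geq\min\{j\omega_1+k\omega_\id,\ j\omega_\id+k\omega_1\}.
\end{equation*}
The right side is at least $2\omega_\ast$, which settles (b). If $j,k\geq1$, it is at least $\omega_1+\omega_\id$. For $n=2$ the only other indices are $(2,0)$ and $(0,2)$. The corresponding spaces are one-dimensional, and $\Gamma(R_t)$ acts on them by $\det e^{-tA}$ and its conjugate. So their rate is $\Re\tr A$, which settles (c).
\end{proof}

\section{Comparison of spectral gaps}\label{sec:comparison}

We can now characterize the constant $c(f,g)$ from the introduction.

\begin{theorem}\label{thm:criterion}
For $f,g\in\OM_1$ and $c\in[0,1]$ the following conditions are equivalent:
\begin{enumerate}[(i)]
    \item $\lambda_g-\lambda_{\GNS}\geq c(\lambda_f-\lambda_{\GNS})$ for all quantum Markov semigroups.
    \item The same inequality holds for all ergodic quantum Markov semigroups on matrix algebras.
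    \item $\omega_g\geq c\,\hat\omega_f$ for all pairs with $\omega_\ast\geq0$.
    \item There are positive kernels $K,K'$ on $(0,\infty)$ such that
    \begin{gather}
        L_g^i-KL_f^i-K'L_{\tilde f}^i\succeq0,\quad i=0,1,\label{eq:domination}\\
        K(s,s)f(s)+K'(s,s)\tilde f(s)\geq c\,g(s),\quad s>0.\label{eq:diagonal}
    \end{gather}
\end{enumerate}
If $f$ is a power function, they are also equivalent to the following condition:
\begin{enumerate}[(i),start=5]
    \item $\lambda_g\geq c\lambda_f$ for all ergodic quantum Markov semigroups on matrix algebras.
\end{enumerate}
\end{theorem}
\begin{proof}
First note that (iii) is equivalent to
\begin{equation}\label{eq:shifted}
    \omega_g-\omega_\ast\geq c(\hat\omega_f-\omega_\ast)\quad\text{for all pairs}.
\end{equation}
Indeed, \eqref{eq:shifted} implies (iii) because $c\leq1$, and (iii) applied to $A-\omega_\ast$ gives \eqref{eq:shifted}.

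(i)$\implies$(ii) is trivial.

(ii)$\implies$(iii): Inequality \eqref{eq:shifted} is unchanged if we add a real constant to $A$. After adding a large one we have $\omega_\ast>0$ and $\hat\omega_f\leq2\omega_\ast$. The semigroup from Proposition~\ref{prop:fermions} then has $\lambda_{\GNS}=\omega_\ast$, $\lambda_f=\hat\omega_f$ and $\lambda_g\leq\omega_g$. So (ii) gives \eqref{eq:shifted}.

(iii)$\implies$(i): Apply \eqref{eq:shifted} to the pairs given by Proposition~\ref{prop:compression} for $F=\{1,\id,f,\tilde f,g\}$, and let $\epsilon\to0$.

(iv)$\implies$(iii): Choose an orthonormal basis in which $D=\diag(s_1,\dots,s_n)$, and identify each kernel with its matrix at these points. By \eqref{eq:linear_system},
\begin{equation*}
    \Re(h(D)A)=L_h^0\circ\Re A+L_h^1\circ\Re(DA),\quad h\in\OM_1.
\end{equation*}
If $\omega_\ast\geq0$, then $\Re A\geq0$, $\Re(DA)\geq0$ and $\hat\omega_f\geq0$. Schur's product theorem, \eqref{eq:domination} and \eqref{eq:diagonal} yield
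\begin{align*}
    \Re(g(D)A)&\geq K\circ\Re(f(D)A)+K'\circ\Re(\tilde f(D)A)\\
    &\geq\hat\omega_f\bigl(K\circ f(D)+K'\circ\tilde f(D)\bigr)\geq c\,\hat\omega_f\,g(D).
\end{align*}

(iii)$\implies$(iv): We first construct positive kernels $K_0,K_1,K,K'$ that satisfy \eqref{eq:diagonal} and
\begin{equation}\label{eq:decomposition}
    K_0(s,s')+sK_1(s,s')+f(s)K(s,s')+\tilde f(s)K'(s,s')=g(s),\quad s,s'>0.
\end{equation}
This identity bounds the kernels at each point of the diagonal, and hence at each point. By Tychonoff's theorem it is enough to construct them on a finite set $\{s_1,\dots,s_n\}$.

Let $D=\diag(s_1,\dots,s_n)$, and let $\mathcal C\subset M_n(\IC)\times\IR^n$ be the convex cone of all
\begin{equation*}
    \Bigl(K_0+DK_1+f(D)K+\tilde f(D)K',\ \bigl(f(s_j)K_{jj}+\tilde f(s_j)K'_{jj}-r_j\bigr)_j\Bigr)
\end{equation*}
with positive semidefinite matrices $K_0,K_1,K,K'$ and numbers $r_j\geq0$. Such an element vanishes only if all four matrices and all $r_j$ vanish, so $\mathcal C$ is closed. We have to show that $\mathcal C$ contains the point $\bigl((g(s_j))_{j,l},(cg(s_j))_j\bigr)$.

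Suppose it does not. Then there is a real-linear functional
\begin{equation*}
    (X,x)\mapsto\Re\sum_{j,l}A_{jl}X_{jl}-\sum_jd_jx_j
\end{equation*}
that is nonnegative on $\mathcal C$ and negative at this point. With $d=\diag(d_1,\dots,d_n)$ and $\mathbf1=(1,\dots,1)$, this means that $d\geq0$ and
\begin{gather*}
    \Re A\geq0,\quad\Re(DA)\geq0,\quad\Re(f(D)A)\geq d\,f(D),\quad\Re(\tilde f(D)A)\geq d\,\tilde f(D),\\
    \Re\ip{\mathbf1}{g(D)A\mathbf1}<c\,\ip{\mathbf1}{d\,g(D)\mathbf1}.
\end{gather*}
These relations persist if we add the same small positive constant to $A$ and $d$, so we may assume that $d$ is invertible. The pair $(d^{-1/2}Ad^{-1/2},D)$ then has $\omega_\ast\geq0$ and $\hat\omega_f\geq1$, while the vector $d^{1/2}\mathbf1$ shows that $\omega_g<c$. This contradicts (iii), so the four kernels exist.

Now consider the positive kernels $N^i=K_i+KL_f^i+K'L_{\tilde f}^i$ for $i=0,1$. To prove \eqref{eq:domination} it suffices to show that $N^i=L_g^i$. By \eqref{eq:linear_system} and \eqref{eq:decomposition},
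\begin{equation*}
    N^0(s,s')+sN^1(s,s')=g(s).
\end{equation*}
Since the kernels are Hermitian, we also have $N^0(s,s')+s'N^1(s,s')=g(s')$. Thus $N^i=L_g^i$ off the diagonal, and $N^i$ is locally bounded on the diagonal.

Test the positivity of $N^i$ with the coefficient $1$ at $s$ and the coefficient $-1/k$ at $k$ other distinct points. Letting these points tend to $s$ and then $k\to\infty$, we obtain $N^i(s,s)\geq L_g^i(s,s)$. Because
\begin{equation*}
    N^0(s,s)+sN^1(s,s)=g(s)=L_g^0(s,s)+sL_g^1(s,s),
\end{equation*}
both inequalities are equalities. This proves (iv).

Finally, (i) implies (v) because $\lambda_{\GNS}\geq0$. Conversely, let $f$ be a power function, assume (v), and let $(A,D)$ be a pair with $\omega_\ast\geq0$. Proposition~\ref{prop:fermions}(a), applied to $A+\epsilon$, gives $\omega_g+\epsilon\geq c(\hat\omega_f+\epsilon)$ for every $\epsilon>0$. Hence (iii) holds.
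\end{proof}

The choice $K=K'=0$, $c=0$ recovers \eqref{eq:Wirth}. At the other extreme, $c=1$, the admissible functions can be listed.

\begin{theorem}\label{thm:order}
Let $f,g\in\OM_1$. The inequality $\lambda_g\geq\lambda_f$ holds for all quantum Markov semigroups if and only if there is $h\in\OM_1$ such that
\begin{equation*}
    g(s)=f(s)\,h\bigl(\tilde f(s)/f(s)\bigr),\quad s>0.
\end{equation*}
If there is no such $h$, then the inequality fails for an ergodic semigroup on a matrix algebra.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:criterion} and \eqref{eq:shifted} with $c=1$, we have to show that $h$ exists if and only if $\omega_g\geq\hat\omega_f$ for all pairs. One direction is Lemma~\ref{lem:means}.

Assume that $\omega_g\geq\hat\omega_f$ for all pairs. Let $D=\diag(s_1,\dots,s_n)$ with $s_1=1$, and let $T$ satisfy $T^\ast XT\leq X$ for $X=f(D)$ and $X=\tilde f(D)$. For $r\in(0,1)$ put $A=(1+rT)(1-rT)^{-1}$. If $\xi=(1-rT)\eta$ and $X$ is any positive matrix, then
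\begin{equation*}
    \Re\ip\xi{XA\xi}=\ip\eta{X\eta}-r^2\ip{T\eta}{XT\eta}.
\end{equation*}
Hence $\hat\omega_f\geq0$, so that $\omega_g\geq0$. Using the same identity for $X=g(D)$ and letting $r\to1$, we get $T^\ast g(D)T\leq g(D)$.

Write $q=\tilde f/f$ and $p=g/f$. After conjugation with $f(D)^{1/2}$, we have shown that
\begin{equation*}
    T^\ast T\leq1,\quad T^\ast q(D)T\leq q(D)\quad\implies\quad T^\ast p(D)T\leq p(D).
\end{equation*}
Taking for $T$ the transposition of two basis vectors, we see that $q(s_j)=q(s_l)$ implies $p(s_j)=p(s_l)$. So $p(D)$ is a function of $q(D)$. Theorem~\ref{thm:Donoghue} gives an operator monotone $h$ with $p(s_j)=h(q(s_j))$ for all $j$, and $h(1)=1$ because $s_1=1$. Since the points $s_2,\dots,s_n$ were arbitrary and $\OM_1$ is compact, a single $h\in\OM_1$ works for all $s>0$.
\end{proof}

\begin{corollary}
If $f,g\in\OM_1$, $f=\tilde f$ and $g\neq f$, then there is an ergodic quantum Markov semigroup on a matrix algebra with $\lambda_f>\lambda_g$. In particular, the gaps for $\sqrt s$, $(s-1)/\log s$, $(1+s)/2$ and $2s/(1+s)$ are pairwise incomparable.
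\end{corollary}

\section{Comparison with the KMS spectral gap}\label{sec:KMS}

In this section we prove both halves of \eqref{eq:two_sided} and determine how sharp they are. We start with the upper bound.

\begin{theorem}\label{thm:upper}
Let $f\in\OM_1$.
\begin{enumerate}[(a)]
    \item Every quantum Markov semigroup satisfies
    \begin{equation*}
        \lambda_f+\lambda_{\GNS}\leq\lambda_f+\lambda_{f^\perp}\leq2\lambda_{\KMS}.
    \end{equation*}
    \item Suppose that $f=\tilde f$ and $\sup_{s>0}sf'(s)/f(s)=1$. Then a quantum Markov semigroup with $(\lambda_{\GNS},\lambda_f,\lambda_{\KMS})=(a,b,k)$ exists if and only if
    \begin{equation*}
        0\leq a\leq b\leq2k-a.
    \end{equation*}
    If $0\leq a<b<2k-a$, it can be chosen to be an ergodic semigroup on $M_4(\IC)$.
\end{enumerate}
\end{theorem}

The hypothesis of (b) holds for $(s-1)/\log s$, $(1+s)/2$ and $2s/(1+s)$. For these functions we thus have $c(f,\sqrt\cdot)=1/2$, and $2$ is also the best constant in $\lambda_f\leq2\lambda_{\KMS}$.

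\begin{proof}
(a) Since $(ff^\perp)^{1/2}=\sqrt\cdot$, Lemma~\ref{lem:means} gives $\omega_f+\omega_\ast\leq\omega_f+\omega_{f^\perp}\leq2\omega_{\KMS}$ for every pair. The claim follows from Proposition~\ref{prop:compression}.

(b) Necessity follows from (a) and \eqref{eq:Wirth}. Assume first that $0\leq a<b<2k-a$. For $s,\epsilon,p>0$ consider the pair
\begin{equation*}
    A=a+p+\frac p{\sinh\epsilon}\begin{pmatrix}0&-e^{-\epsilon}\\e^\epsilon&0\end{pmatrix},\qquad D=\begin{pmatrix}se^\epsilon&0\\0&se^{-\epsilon}\end{pmatrix}.
\end{equation*}
For $g\in\OM_1$ define $\beta_g$ by $g(se^\epsilon)/g(se^{-\epsilon})=e^{2\beta_g\epsilon}$. As $g$ and $g^\perp$ are nondecreasing, $\beta_g\in[0,1]$. The real part of $g(D)^{1/2}Ag(D)^{-1/2}$ has diagonal entries $a+p$ and off-diagonal entries $p\sinh((1-\beta_g)\epsilon)/\sinh\epsilon$. Therefore
\begin{equation*}
    \omega_g=a+p\left(1-\frac{\sinh((1-\beta_g)\epsilon)}{\sinh\epsilon}\right).
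\end{equation*}
In particular, $\omega_1=a$, $\omega_\id=a+p$, $\omega_{\KMS}>0$ and
\begin{equation*}
    \hat\omega_g\leq a+p\leq\min\{\omega_1+\omega_\id,\Re\tr A\}.
\end{equation*}
By Proposition~\ref{prop:fermions}(c) there is an ergodic semigroup on $M_4(\IC)$ with $\lambda_g=\hat\omega_g$ for all $g\in\OM_1$. It has $\lambda_{\GNS}=a$ and $\lambda_f=\omega_f$, and it has $\lambda_{\KMS}=k$ if we choose
\begin{equation*}
    p=(k-a)\left(1-\frac1{2\cosh(\epsilon/2)}\right)^{-1}.
\end{equation*}

Let $\gamma(s)=sf'(s)/f(s)$. For fixed $s$ we have $\lambda_f\to a+2(k-a)\gamma(s)$ as $\epsilon\to0$. The identity $f=\tilde f$ gives $\gamma(1/s)=1-\gamma(s)$, so $\gamma$ has infimum $0$ and supremum $1$. Hence, for small $\epsilon$, there is one value of $s$ with $\lambda_f<b$ and another with $\lambda_f>b$. By continuity some value of $s$ gives $\lambda_f=b$.

Now let $0\leq a\leq b\leq2k-a$. For each $j\geq1$ we have just constructed an ergodic semigroup on $M_4(\IC)$, with invariant state $\phi_j$, whose gaps are $(a,b+1/j,k+1/j)$. Form the direct sum of these semigroups with the state $\bigoplus_j2^{-j}\phi_j$. Its fixed-point algebra is the center, and each of its gaps is the infimum of the corresponding gaps of the summands. So it realizes $(a,b,k)$.
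\end{proof}

\begin{remark}
Suppose that a quantum Markov semigroup on $M_n(\IC)$ with faithful invariant density $\sigma$ satisfies the modified logarithmic Sobolev inequality with constant $\alpha>0$, that is, $D(\Phi_{t\ast}\rho\Vert\sigma)\leq e^{-2\alpha t}D(\rho\Vert\sigma)$ for all states $\rho$ and $t\geq0$, where $D(\cdot\Vert\cdot)$ is the relative entropy. Linearization at $\sigma$ gives $\alpha\leq\lambda_{\BKM}$ (see \cite[Theorem 1.1]{GG26}). Theorem~\ref{thm:upper} turns this into $\alpha\leq2\lambda_{\KMS}-\lambda_{\GNS}$, without any detailed balance condition.
\end{remark}

We turn to the lower bound. The facts about Hardy spaces that we use can be found in \cite{Gar07}. For $f\in\OM_1$ and $\Re z>0$ let
\begin{equation*}
    w(z)=\frac{f(z^2)}z=\int_{[0,\infty]}\frac{(1+r)z}{z^2+r}\,dm(r).
\end{equation*}
This function is holomorphic with positive real part. Consequently it is outer and has finite nonzero boundary values $w(iy)$ almost everywhere. Put $\rho(y)=\Re w(iy)$, which is an even function. By Fatou's theorem, the absolutely continuous part of the measure $(1+r)\,dm(r)$ becomes $\frac2\pi\rho(y)\,dy$ under the substitution $r=y^2$, $y>0$. In particular, $\rho(y)/(1+y^2)$ is integrable. In this notation, \eqref{eq:Szego} reads
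\begin{equation*}
    S(f)=\inf_{u>0}S_u,\qquad S_u=\exp\left(\frac1\pi\int_\IR\log\left(\frac{\rho(y)}{\abs{w(iy)}}\right)\frac{u\,dy}{u^2+y^2}\right),
\end{equation*}
where $\exp(-\infty)=0$.

\begin{theorem}\label{thm:Szego}
For every $f\in\OM_1$,
\begin{equation*}
    \tfrac12S(f)\leq c(\sqrt\cdot,f)\leq S(f).
\end{equation*}
Moreover, $c(\sqrt\cdot,f)$ is the largest $c\in[0,1]$ such that $\lambda_f\geq c\lambda_{\KMS}$ for all ergodic quantum Markov semigroups on matrix algebras.
\end{theorem}
\begin{proof}
The last assertion is part of Theorem~\ref{thm:criterion}. We write all kernels in the variables $u=\sqrt s$ and $v=\sqrt{s'}$. The square root is its own transpose, and its Löwner kernels are $uv/(u+v)$ and $1/(u+v)$. Put
\begin{equation*}
    L_+(u,v)=\frac{L_f^0(u^2,v^2)}{uv},\qquad L_-(u,v)=L_f^1(u^2,v^2).
\end{equation*}
By Theorem~\ref{thm:criterion}, a number $c\in[0,1]$ satisfies $c\leq c(\sqrt\cdot,f)$ if and only if there is a positive kernel $K$ with
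\begin{equation}\label{eq:KMS_criterion}
    L_\pm(u,v)-\frac{K(u,v)}{u+v}\succeq0\quad\text{for both signs},\qquad K(u,u)\geq c\,w(u).
\end{equation}

\emph{Lower bound.} We may assume that $S(f)>0$. Then $(\log\rho(y))/(1+y^2)$ is integrable, and
\begin{equation*}
    \kappa(z)=\exp\left(\frac1{2\pi}\int_\IR\log\rho(y)\,\frac{z\,dy}{z^2+y^2}\right)
\end{equation*}
is an outer function with $\abs{\kappa(iy)}^2=\rho(y)$. It is positive on $(0,\infty)$, and $\kappa(u)^2=S_uw(u)$ because $w$ is outer. We claim that $K(u,v)=\frac12\kappa(u)\kappa(v)$ satisfies \eqref{eq:KMS_criterion} with $c=S(f)/2$. The condition on the diagonal is clear.

Regard the Hardy space $H^2$ of the right half-plane as a subspace of $L^2(i\IR,dy/2\pi)$. Given $u_1,\dots,u_n>0$ and $\zeta_1,\dots,\zeta_n\in\IC$, let
\begin{equation*}
    F_\pm(z)=\frac12\sum_j\zeta_j\left(\frac1{u_j+z}\pm\frac1{u_j-z}\right),
\end{equation*}
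so that
\begin{equation*}
    F_+(iy)=\sum_j\frac{\zeta_ju_j}{u_j^2+y^2},\qquad F_-(iy)=-i\sum_j\frac{\zeta_jy}{u_j^2+y^2}.
\end{equation*}
If we keep only the absolutely continuous part of $m$ in \eqref{eq:kernel_integrals}, we obtain
\begin{equation*}
    \sum_{j,l}\bar\zeta_j\zeta_lL_\pm(u_j,u_l)\geq\frac1\pi\int_\IR\rho(y)\abs{F_\pm(iy)}^2\,dy=2\norm{\kappa F_\pm}_2^2.
\end{equation*}
For $u>0$ the function $\kappa(z)/(u+z)$ is outer with square integrable boundary values, so it lies in $H^2$. Then $(\kappa(z)-\kappa(u))/(u-z)$ lies in $H^2$ as well, whereas $1/(u-z)$ is orthogonal to $H^2$. The component of $\kappa F_\pm$ orthogonal to $H^2$ is therefore $\pm\frac12\sum_j\zeta_j\kappa(u_j)/(u_j-z)$, and
\begin{equation*}
    2\norm{\kappa F_\pm}_2^2\geq\frac12\sum_{j,l}\bar\zeta_j\zeta_l\frac{\kappa(u_j)\kappa(u_l)}{u_j+u_l}.
\end{equation*}
This proves the claim.

\emph{Upper bound.} Let $K$ satisfy \eqref{eq:KMS_criterion} with some $c>0$. Fix $u_0>0$ and let $\chi(u)=K(u,u_0)/K(u_0,u_0)^{1/2}$. The kernel $K(u,v)-\chi(u)\overline{\chi(v)}$ is a Schur complement of $K$ and hence positive. A direct computation gives
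\begin{equation*}
    L_+(u,v)+L_-(u,v)=\frac{w(u)+w(v)}{u+v}.
\end{equation*}
Adding the two kernel inequalities in \eqref{eq:KMS_criterion}, we thus find that
\begin{equation*}
    \frac{w(u)+w(v)-2\chi(u)\overline{\chi(v)}}{u+v}\succeq0.
\end{equation*}
After multiplication by $2(w(u)+1)^{-1}(w(v)+1)^{-1}$, this is the hypothesis of Theorem~\ref{thm:Pick} for
\begin{equation*}
    a=\frac{2\chi}{w+1},\qquad b=\frac{w-1}{w+1}.
\end{equation*}
By the identity theorem, the extension of $b$ is given by the same formula. Hence $\chi$ extends holomorphically to the right half-plane and satisfies
\begin{equation*}
    \abs\chi^2\leq\tfrac14\bigl(\abs{w+1}^2-\abs{w-1}^2\bigr)=\Re w.
\end{equation*}
So $\chi^2/w$ is a bounded holomorphic function whose boundary values have modulus at most $\rho(y)/\abs{w(iy)}$. The logarithm of its modulus is bounded above by the Poisson integral of the boundary values of that logarithm. Therefore
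\begin{equation*}
    c\leq\frac{K(u_0,u_0)}{w(u_0)}=\frac{\abs{\chi(u_0)}^2}{w(u_0)}\leq S_{u_0}.
\end{equation*}
As $u_0$ was arbitrary, $c\leq S(f)$.
\end{proof}

\begin{corollary}\label{cor:equivalence}
Let $f\in\OM_1$. If $S(f)>0$, then a quantum Markov semigroup has $\lambda_f>0$ if and only if it has $\lambda_{\KMS}>0$. If $S(f)=0$, then $\lambda_f>0$ still implies $\lambda_{\KMS}>0$, but there is an ergodic quantum Markov semigroup with $\lambda_{\KMS}=1$ and $\lambda_f=0$.
\end{corollary}
\begin{proof}
Theorems~\ref{thm:upper} and~\ref{thm:Szego} give $\frac12S(f)\lambda_{\KMS}\leq\lambda_f\leq2\lambda_{\KMS}$, so only the example has to be constructed. Let $S(f)=0$. By Theorem~\ref{thm:Szego} and a rescaling of time, there are ergodic semigroups $(\Phi_t^{(j)})$ on matrix algebras $M^{(j)}$, with invariant states $\phi_j$, such that $\lambda_{\KMS}=1$ and $\lambda_f<1/j$. Consider the product semigroup $\Phi_t=\bigotimes_j\Phi_t^{(j)}$ on the infinite tensor product $(M,\phi)=\bigotimes_j(M^{(j)},\phi_j)$.

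The KMS inner product of a product state is the tensor product of the KMS inner products, and each factor splits orthogonally as $\IC1\oplus\ker\phi_j$. Hence $\norm{\Phi_t(x)}_{\KMS}\leq e^{-t}\norm x_{\KMS}$ for all $x\in\ker\phi$ in the algebraic tensor product. These elements are dense in $\ker\phi$ for the KMS norm by Kaplansky's density theorem. So $(\Phi_t)$ is ergodic with $\lambda_{\KMS}\geq1$. The modular group of $\phi$ leaves each $M^{(j)}$ invariant, so the KMS norm and the $f$-norm of $\phi$ restrict to those of $\phi_j$. It follows that $\lambda_{\KMS}=1$ and $\lambda_f<1/j$ for all $j$.
\end{proof}

\begin{example}\label{ex:Szego}
\begin{enumerate}[(a)]
    \item For $f(s)=s^\alpha$ we have $S(f)=\sin(\pi\alpha)$.
    \item For $f(s)=(s-1)/\log s$ we have
    \begin{equation*}
        \frac{\Im f(-r+i0)}{\abs{f(-r+i0)}}=\frac\pi{(\pi^2+\log^2r)^{1/2}}.
    \end{equation*}
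    This tends to $0$ as $r\to\infty$, so $S_u\to0$ as $u\to\infty$ and $S(f)=0$. The existence of a BKM gap is thus strictly stronger than the existence of a KMS gap.
    \item If the measure $m$ in \eqref{eq:Lowner} is singular, then $S(f)=0$. This covers $(1+s)/2$ and $2s/(1+s)$.
\end{enumerate}
\end{example}

\begin{remark}
Two questions remain. For general $f$ and $g$, Theorem~\ref{thm:criterion} gives $c(f,g)$ as the value of a convex optimization problem, and we do not have a closed formula for it. Moreover, we have shown that $c(f,g)$ is also the best constant in the weaker inequality $\lambda_g\geq c\lambda_f$ if $f$ is a power function, and if $g=\sqrt\cdot$ and $f$ is as in Theorem~\ref{thm:upper}(b). We do not know whether this is true for all $f$ and $g$.
\end{remark}

\end{document}
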